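\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\arccosh}{arccosh}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\def\cB{\mathcal{B}}
\def\rmax{r_{\mathrm{max}}}
\def\Deltain{\Delta_{\mathrm{in}}}
\def\Deltaout{\Delta_{\mathrm{out}}}
\def\tO{\widetilde{O}}
\def\push{\texttt{pushback}}
\def\alg{\texttt{SchurPush}}

\title{Katz and Other Walk Centralities in Graphs with Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A walk centrality scores a node $t$ by the total weight $x(t)$ of the walks that end at $t$. Equivalently, $x=(I-B)^{-1}\one$ for a nonnegative $n\times n$ matrix $B$. PageRank and Katz centrality are the standard examples. The cost of estimating one score locally is well understood for PageRank, but the known algorithms need $B$ to describe a random walk, and for Katz centrality it does not.

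We determine this cost, up to $n^{o(1)}$ factors, for all well-conditioned walk centralities on graphs of polylogarithmic degree. If $(I-B)^{-1}$ has bounded $\ell_q$ operator norm, then a $(1\pm\eps)$-approximation of $x(t)$ can be computed in time $(n/\eps^{2q})^{1/(q+1)}\,n^{o(1)}$, and this is optimal in both $n$ and $\eps$. For constant $\eps$ the algorithm is also instance-optimal up to an $n^{o(1)}$ factor, against all algorithms that are correct under a slightly weaker promise. PageRank is the case $q=1$, and the exponent of [Thorup, Wang, Wei, Yang, SODA '26] for bounded in-degree turns out to be $1/(q+1)$ for the $q$ given by Riesz--Thorin interpolation. Katz centrality on undirected graphs is the case $q=2$. Its complexity is $n^{1/3\pm o(1)}$ for polylogarithmic degree and $\widetilde\Theta(n^{1/2})$ for unrestricted degree.

The algorithm dominates a power of $B$ by a geometric mean of a forward and a backward random walk, both computed locally. It then estimates each walk of the graph from the direction in which that walk is cheap to sample.
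\end{abstract}

\section{Introduction}

Many centrality measures count walks. Let $B(v,u)\ge0$ be the weight of the edge $u\to v$ in a graph with $n$ nodes, and let the weight of a walk be the product of its edge weights. The \emph{walk centrality} $x(t)$ is the total weight of the walks ending at $t$:
\[
x=G\one,\qquad G=\sum_{i\ge0}B^i=(I-B)^{-1}.
\]
For $B(v,u)=(1-\alpha)/d_{\mathrm{out}}(u)$ on each edge, $\alpha x(t)/n$ is the PageRank of $t$~\cite{BP98}. For $B=\beta A$, where $A$ is the adjacency matrix of an undirected graph, $x(t)$ is the Katz centrality of $t$~\cite{Kat53}, which also describes equilibrium effort in linear-quadratic network games~\cite{BCZ06}. The Katz series converges exactly when $\beta\lambda_1<1$, where $\lambda_1$ is the largest eigenvalue of $A$.

We consider the problem of computing a multiplicative $(1\pm\eps)$-approximation of $x(t)$, for a given node $t$, through an oracle for the graph. For PageRank with constant $\alpha$ and $\eps$, a long line of work~\cite{ABC08,LBG16,BPP23,WWWY24} led to the tight bound of Thorup, Wang, Wei, and Yang~\cite{TWWY26}. For a constant in-degree bound $\Deltain>1/(1-\alpha)$ it reads
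\begin{equation}\label{eq:gamma}
\widetilde\Theta\big(n^{1/2-\gamma}\big),\qquad
\gamma=\frac{\log(1/(1-\alpha))}{4\log\Deltain-2\log(1/(1-\alpha))}.
\end{equation}
Thorup and Wang~\cite{TW25} later showed that a bidirectional PageRank algorithm is instance-optimal on a large class of graphs.

These algorithms simulate forward random walks, which is possible because the columns of the PageRank matrix sum to less than $1$. Sublinear solvers for other linear systems~\cite{AKP19,KWY26} likewise assume small row sums or small column sums. Katz centrality has neither property in general. On a forest of maximum degree $\Delta$, for example, one may take $\beta$ of order $1/\sqrt\Delta$, and then rows and columns have sums of order $\sqrt\Delta$. To our knowledge, no sublinear algorithm was known that covers this range. More generally, it was not known which property of $B$ determines the cost of estimating $x(t)$.

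\subsection{Our Results}

We show that the relevant property is conditioning in $\ell_q$. Let $\cB_q(\kappa,\Delta)$ be the class of nonnegative $n\times n$ matrices with at most $\Delta$ nonzero entries in each row and column, for which $G=\sum_iB^i$ converges and $\|G\|_q\le\kappa$. For example, $\|B\|_q\le1-\alpha$ implies $\|G\|_q\le1/\alpha$. Throughout, $q\in[1,\infty)$ and $\kappa>1$ are constants, and algorithms know $n,q,\kappa,\Delta$.

The \emph{contribution} of $v$ to $t$ is $y(v)=G(t,v)$, so that $x(t)=\sum_vy(v)$. Let $y_1\ge y_2\ge\cdots$ be the contributions in sorted order, with $y_k=0$ for $k>n$. Define
\begin{equation}\label{eq:T}
T_\eps=\min\big\{k\ge1:\ y_k\,(n/k)^{1/q}\le\eps^2x(t)\big\},\qquad T^*=T_1 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\Delta\le\polylog n$. There is an algorithm that, given $B\in\cB_q(\kappa,\Delta)$, a node $t$, and $\eps\in[1/n,1/2]$, outputs a $(1\pm\eps)$-approximation of $x(t)$ with high probability, in expected time
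\[
T_\eps\cdot n^{o(1)}\ \le\ \min\Big\{\eps^{-2q}\,T^*,\ \big(n/\eps^{2q}\big)^{1/(q+1)}\Big\}\cdot n^{o(1)} .
\]
\end{theorem}

Each of the two terms has a matching lower bound.

\begin{theorem}[Lower bounds, informal]\label{thm:lower}
\begin{enumerate}
\item[(a)] An algorithm that gives a $(1\pm\frac12)$-approximation on all of $\cB_q(2\kappa,\Delta+\lceil\ln n\rceil+2)$ makes $T^*/n^{o(1)}$ expected queries on \emph{every} instance $(B,t)$ with $B\in\cB_q(\kappa,\Delta)$.
\item[(b)] For $\eps\ge n^{-c}$ with a constant $c<1/2$, a $(1\pm\eps)$-approximation on $\cB_q(\kappa,\lceil\ln n\rceil)$ requires $(n/\eps^{2q})^{1/(q+1)}/n^{o(1)}$ queries in the worst case.
\end{enumerate}
\end{theorem}

Our algorithm, run with the larger parameters of part (a), is one of the algorithms that part (a) describes. For constant $\eps$, it is therefore within an $n^{o(1)}$ factor of the best of them on each instance in $\cB_q(\kappa,\Delta)$.

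Formula \eqref{eq:T} has a simple meaning. An algorithm with far fewer than $k$ queries misses most of the $k$ largest contributors. It also misses a random set of $n/k$ nodes. The $\ell_q$ bound allows such a set to form a tree whose root has score about $(n/k)^{1/q}$. Attaching this root to an unseen contributor adds about $y_k(n/k)^{1/q}$ to $x(t)$. So $T^*$ is the point at which such a hidden tree stops mattering.

Theorem~\ref{thm:main} also explains the exponent in \eqref{eq:gamma}. A PageRank matrix has column sums $1-\alpha$ and row sums at most $(1-\alpha)\Deltain$. Interpolation gives $\|B\|_q\le(1-\alpha)\Deltain^{1-1/q}$, which is below $1$ for $q<q_0:=\log\Deltain/\log((1-\alpha)\Deltain)$. One checks that
\[
\frac1{q_0+1}=\frac12-\gamma .
\]
For Katz centrality we obtain tight bounds on unweighted graphs.

\begin{theorem}[Katz centrality]\label{thm:katz}
Fix $\alpha\in(0,1)$ and $\eps\in(0,1/2]$. Let $B=\beta A$ for an undirected graph with $\beta\lambda_1\le1-\alpha$, where $\beta$ is given.
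\begin{enumerate}
\item[(a)] If the degrees are at most $\polylog n$, then $n^{1/3+o(1)}$ time suffices. Even on forests of degree $O(\log n)$, $n^{1/3-o(1)}$ queries are necessary.
\item[(b)] Let $\Delta\ge3$, $\lambda$, and $\beta$ be constants with $1-\alpha=\beta\lambda<1<\beta\Delta$, and put
\[
\omega=\arccosh\frac{\Delta}{\lambda},\qquad\psi=\arccosh\frac1{\beta\lambda},\qquad\nu=\frac{\omega-\psi}{3\omega-\psi}.
\]
If the degrees are at most $\Delta$, then $O(n^{\nu+\delta})$ time suffices for every $\delta>0$. For $\lambda=2\sqrt{\Delta-1}$, a value that covers all forests of maximum degree $\Delta$, $\Omega(n^\nu)$ queries are necessary.
\item[(c)] With no degree bound, $\tO(\sqrt n)$ time suffices, and $\Omega(\sqrt n)$ queries are necessary if $\eps\le(1-\alpha)^2/8$.
\end{enumerate}
\end{theorem}

We note the limits of these results. The $n^{o(1)}$ overhead is large, and for PageRank itself the bounds of~\cite{TWWY26,TW25} are sharper in the lower-order factors and allow large degrees. Theorem~\ref{thm:lower}(a) concerns algorithms that are correct on weighted graphs. For polynomial degrees we treat only Katz centrality, and only in terms of $n$.

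\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes the model, reviews earlier work, and presents two tools, the \push{} operation and Schur certificates. Section~\ref{sec:upper} proves the upper bounds and Section~\ref{sec:lower} the lower bounds. Two proofs specific to Katz centrality are deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $q'$ for the conjugate exponent, $1/q+1/q'=1$, and $\|\cdot\|_q$ for both the vector norm and the operator norm. Inequalities between vectors or matrices, and powers of vectors, are entrywise. On nonnegative matrices $\|\cdot\|_q$ is monotone and bounds every entry. The norms $\|X\|_1$ and $\|X\|_\infty$ are the largest column sum and the largest row sum, and the Riesz--Thorin inequality states that
\begin{equation}\label{eq:RT}
\|X\|_q\le\|X\|_1^{1/q}\,\|X\|_\infty^{1/q'} .
\end{equation}
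We assume that $n$ is sufficiently large. The notation $\tO$ hides $\polylog n$ factors.

\paragraph{Walk Centralities.}
The vector $x$ satisfies $x=\one+Bx$ and $x\ge\one$. Let $B\in\cB_q(\kappa,\Delta)$ and $m=\lceil16\kappa^2\rceil$. Since $G^2=\sum_i(i+1)B^i\ge(m+1)B^m$, the matrix $C=B^m$ satisfies $\|C\|_q\le1/16$. It has at most $\Delta^m$ nonzero entries in each row and column. With $s=\sum_{i<m}B^i\one$ and $K=\kappa m\Delta^m$, we have
\begin{equation}\label{eq:C}
x=\sum_{j\ge0}C^js,\qquad\one\le s\le K\one .
\end{equation}
Here we used that the entries of $B^i\le G$ are at most $\kappa$. Also $\|B^i\|_q\le\kappa\,16^{-\lfloor i/m\rfloor}$, so we can fix $L=O(\log n)$ with $\|B^i\|_q\le n^{-4}/2$ for all $i\ge L-1$.

\paragraph{Graph-Access Model.}
We use the arc-centric model of~\cite{BPP23,WWWY24,TWWY26}. In unit time, an algorithm can ask for the in-degree or out-degree of a node, for its $i$-th in-neighbor or out-neighbor, or for a uniformly random node (a \emph{jump}). A neighbor query also returns the edge weight. Arithmetic on reals, including $\exp$ and $\ln$, has unit cost. A row or column of $C$, or an entry of $s$, can thus be computed in $\Delta^{O(1)}\polylog n$ time. Our lower bounds hold even if the nodes are named $1,\dots,n$ and can be queried by name.

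\subsection{Literature Review}

Backward exploration by \push{} operations is due to Andersen et al.~\cite{ABC08}, and Lofgren, Banerjee, and Goel~\cite{LBG16} combined it with forward walks through its invariant. Bressan, Peserico, and Pretto~\cite{BPP23} gave sublinear worst-case bounds for PageRank and the heat kernel, and Wang, Wei, Wen, and Yang~\cite{WWWY24} proved tight bounds for PageRank in terms of the numbers of nodes and edges and the out-degree.

Two papers are closest to ours. The algorithm of~\cite{TWWY26} adds randomized backward propagation to forward sampling, and uses the in-degree bound to discard short walks from the forward estimate. Our split of the walks into two types generalizes that step, and our hard instances, like theirs, hang a hidden tree below a tree rooted at $t$. The instance complexity of~\cite{TW25} is, up to degree factors, the case $q=1$ of $T^*$. The idea of planting extra sources on unseen nodes of a given instance also comes from there.

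Andoni, Krauthgamer, and Pogrow~\cite{AKP19} gave sublinear solvers for symmetric diagonally dominant systems. Kwok, Wei, and Yang~\cite{KWY26} extended them to row or column dominant systems. They use $p$-norms to bound the truncation error, but still need dominance in order to sample. Yang et al.~\cite{YLP26} study $\ell_p$ as an error measure for the whole PageRank vector, which is a different question. For Katz centrality, the algorithms we know with general guarantees read the whole graph~\cite{GBG18,AJSS19}.

\paragraph{Other Related Work.}
Diagonal scalings of M-matrices, and $\ell_q$ norms of nonnegative matrices, can be computed by fast global algorithms~\cite{AJSS19,PS26}. We need a related object in the sense of local computation algorithms~\cite{RTVX11}. It is a weighted and fractional analogue of an orientation with low out-degree. For such orientations, Mitrovi\'c, Rubinfeld, and Singhal~\cite{MRS24} gave local algorithms with polynomially many probes, and a polynomial lower bound when degrees are unbounded. Choosing between several samplers for each walk is in the spirit of multiple importance sampling~\cite{VG95}.

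\subsection{The \push{} Operation and the Invariant}

Fix a threshold $\rmax\in[n^{-4}/2,1]$. The process keeps a reserve $p$ and a residue vector $r$, both initially zero. It works in levels $i=0,1,\dots$ with vectors $\mu_i$, where $\mu_0$ is the indicator vector of $t$ and the others start at zero. At level $i$, each node $v$ with $\mu_i(v)>0$ is treated as follows.
\begin{enumerate}
\item If $\mu_i(v)>\rmax$, then $v$ is \emph{pushed}: add $\mu_i(v)$ to $p$, and add $\mu_i(v)B(v,u)$ to $\mu_{i+1}(u)$ for each in-neighbor $u$.
\item Otherwise, add $\mu_i(v)$ to $r(v)$.
\end{enumerate}

\begin{lemma}[Invariant, cf.~\cite{ABC08}]\label{lem:push}
The process makes at most $L\cdot|\{v:y(v)>\rmax\}|$ pushes. At the end, $x(t)=p+\langle r,x\rangle$ and $\|r\|_\infty\le L\rmax$. If it makes at most $T$ pushes, where $T\ge1$, then $\|r\|_1\le2\Delta T\rmax$.
\end{lemma}

\begin{proof}
By induction, $\mu_i(v)\le B^i(t,v)\le y(v)$. So only nodes with $y(v)>\rmax$ are pushed, and nothing is pushed at level $L-1$, which leaves at most $L$ nonempty levels. By $x=\one+Bx$, the quantity $p+\langle r,x\rangle+\langle\mu_i,x\rangle$ is the same at the start of every level. Finally, $T$ pushes create at most $1+\Delta T$ nonzero entries $\mu_i(v)$, and each adds at most $\rmax$ to $r$.
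\end{proof}

\subsection{Schur Certificates and Concentration}

\begin{definition}\label{def:cert}
A \emph{Schur certificate} for a nonnegative matrix $C$ is a pair $(R,F)$ of nonnegative matrices with the same support as $C$ such that
\begin{enumerate}
\item[(i)] $C(v,u)\le R(v,u)^{1/q'}F(v,u)^{1/q}$ on every edge;
\item[(ii)] every row of $R$ and every column of $F$ has sum at most $1/2$.
\end{enumerate}
\end{definition}

By H\"older's inequality, a certificate proves that $\|C\|_q\le1/2$. This is the classical Schur test, whose converse for nonnegative kernels is also classical~\cite{Gag65}. We read $F$ as a forward random walk and $R$ as a backward random walk. Each stops at every step with probability at least $1/2$.

We also use Bernstein's inequality in the following form~\cite{CL06}. If $Z$ is a sum of independent random variables in $[0,a]$ and $\E Z\le\mu$, then
\begin{equation}\label{eq:bern}
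\Pr\{|Z-\E Z|\ge\eta\}\le2\exp\Big(-\frac{\eta^2}{2a(\mu+\eta/3)}\Big).
\end{equation}

\section{Our Upper Bounds}\label{sec:upper}

We prove the following detailed form of Theorem~\ref{thm:main}. Throughout, $\Phi$ denotes a quantity of the form $\exp\big(O(\log^{4/5}n\,(\log\log n)^4)\big)=n^{o(1)}$.

\begin{theorem}\label{thm:final}
Let $B\in\cB_q(\kappa,\Delta)$ with $\Delta\le\polylog n$, and let $\eps\in[1/n,1/2]$. Algorithm \alg{} runs in expected time $T_\eps\Phi$, and its output $\hat x$ satisfies $\Pr\{|\hat x-x(t)|>\eps x(t)\}=O(n^{-3})$.
\end{theorem}

The inequality in Theorem~\ref{thm:main} follows from \eqref{eq:T}. Since $y_k$ is nonincreasing, $T_\eps\le\lceil\eps^{-2q}\rceil T^*$. Since $y_k\le x(t)/k$, we have $T_\eps\le\lceil(n/\eps^{2q})^{1/(q+1)}\rceil$.

\subsection{Technical Overview}

Suppose first that we have a certificate $(R,F)$ for $C$. After $T$ pushes, it remains to estimate $\langle r,x\rangle$, which is a sum over walks. Condition (i) says that the weight of a walk is at most a geometric mean of its backward weight and its forward weight. So a walk that is too unlikely under one sampler is likely enough under the other. We assign each walk to a sampler on this basis, and obtain an unbiased estimate in which one sample contributes at most about $\rmax(n/T)^{1/q}$. This matches the expression in \eqref{eq:T}. The algorithm knows this bound, so it can double $T$ until the bound is small compared with the estimate.

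The main difficulty is to find the certificate. For PageRank one can take $F=C$. In general, the certificate depends on distant parts of the graph. In a regular tree with Katz weights, for instance, the natural forward walk moves toward the root, and the direction of the root cannot be read from a small neighborhood. The usual construction is a fixed-point iteration with $\Theta(\log n)$ rounds. Simulating it at one node can mean reading the whole graph.

We use $o(\log n/\log\log n)$ stages instead. Each stage evaluates a \emph{linear} operator by discounted random walks of expected length $\ell$, and thereby does the work of about $\ell$ rounds with only polylogarithmically many calls to the previous stage. The stages maintain a height for each vertex. Each stage proposes edge corrections, and a vertex whose constraint they fail to meet gains height. A maximum principle keeps all heights below $O(\log n)$, so the \emph{average} of the corrections meets every constraint. For the averaging to converge quickly, the corrections must be small. We achieve this by cutting edges whose endpoints have very different heights. The corrections are then no longer differences of vertex potentials, but a certificate only needs them to be antisymmetric.

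\subsection{Computing a Certificate Locally}

\begin{lemma}\label{lem:cert}
Let $C\ge0$ have at most $D\le\polylog n$ nonzero entries in each row and column, and let $\|C\|_q\le1/16$. There is a randomized procedure whose coins determine a pair $(R,F)$ with the following properties. Condition (i) of Definition~\ref{def:cert} always holds, and condition (ii) holds with probability at least $1-n^{-3}$. Any given row or column of both matrices can be computed in time $\Phi$.
\end{lemma}

For $q=1$, take $F=C$, and let $R$ be $1/(2D)$ on the support of $C$. In the rest of this subsection, $q>1$.

\paragraph{Reformulation.}
Form a bipartite graph with a vertex for each nonzero row and each nonzero column of $C$, and an edge for each nonzero entry. Give the edge of entry $(i,j)$ the symmetric weight $c=\max\{4C(i,j),1/(4D)\}\le1/4$. As a matrix from columns to rows, $c$ has $\ell_q$ norm at most $1/4+1/4=1/2$, by \eqref{eq:RT}. Let $\theta_v=1/q$ for row vertices and $\theta_v=1/q'$ for column vertices.

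An \emph{edge field} $z$ assigns a real number to each ordered pair of adjacent vertices, with $z(v,u)=-z(u,v)$. Define
\[
f_v(z)=\frac1{\theta_v}\ln\sum_uc(v,u)\,e^{\theta_vz(v,u)} .
\]
For a row vertex $i$ and an adjacent column vertex $j$, set
\[
R(i,j)=\tfrac14c(i,j)\,e^{z(i,j)/q},\qquad F(i,j)=\tfrac14c(i,j)\,e^{z(j,i)/q'} .
\]
Then $R^{1/q'}F^{1/q}=c/4\ge C$ for every $z$, which is (i). Condition (ii) holds if $f_v(z)\le\ln2$ for all $v$. Our task is to compute such a field locally.

Given $z$, let $P(v,u)=c(v,u)e^{\theta_v(z(v,u)-f_v(z))}$. This is a probability distribution over the neighbors $u$ of $v$. Write $P_v[\phi]=\sum_uP(v,u)\phi(v,u)$. Since $f_v(z+\phi)=f_v(z)+\theta_v^{-1}\ln P_v[e^{\theta_v\phi}]$ and $\theta_v\le1$, Jensen's inequality and Hoeffding's lemma give
\begin{equation}\label{eq:smooth}
P_v[\phi]\ \le\ f_v(z+\phi)-f_v(z)\ \le\ P_v[\phi]+\tfrac12\|\phi\|_\infty^2 .
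\end{equation}
Put $H=\ln(4n)$ and $M=\max\{q,q'\}\ln(4D)$. For a function $h$ on the vertices, $\nabla h$ is the field $\nabla h(v,u)=h(u)-h(v)$. The next lemma supplies a barrier. It appears only in the analysis.

\begin{lemma}\label{lem:barrier}
There is a function $h^*$ with $0\le h^*\le H$, $\|\nabla h^*\|_\infty\le M$, and $f_v(\nabla h^*)\le0$ for all $v$.
\end{lemma}

\begin{proof}
For $w\ge0$, let $(\mathcal Tw)(v)=\big(\sum_uc(v,u)w(u)^{\theta_v}\big)^{1/\theta_v}$. The map $\mathcal T$ is monotone and continuous. Since $\|c\|_q=\|c^\top\|_{q'}\le1/2$, we have $\|\mathcal Tw\|_1\le\|w\|_1/2$. There are at most $2n$ vertices, so the iterates of $w\mapsto\one+\mathcal Tw$ from $w=0$ increase and have $\ell_1$ norm at most $4n$. Their limit satisfies $w=\one+\mathcal Tw$ and $1\le w\le4n$.

Take $h^*=\ln w$. Then $f_v(\nabla h^*)=\ln\big((\mathcal Tw)(v)/w(v)\big)\le0$. In particular, $c(v,u)e^{\theta_v\nabla h^*(v,u)}\le1$ on every edge, and hence $\nabla h^*(v,u)\le M$ in both directions.
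\end{proof}

\paragraph{The stages.}
Let $\ell=\lceil H^{1/5}\rceil$. Start with heights $h_0=0$ and the field $z_0=0$. Stage $j=1,\dots,J$ does the following.
\begin{enumerate}
\item Let $P$ be the distribution defined above for $z=z_{j-1}$, and put $\sigma(v)=f_v(z_{j-1})-P_v[z_{j-1}]$.
\item Call an edge \emph{steep} if $|\nabla h_{j-1}|>(2\ell+1)M$ on it, and \emph{flat} otherwise. Define the field $d$ to be $\nabla h_{j-1}$ on flat edges and $M\cdot\operatorname{sign}(\nabla h_{j-1})$ on steep edges. Put $a(v)=\sigma(v)+P_v[d]$.
\item Let $\bar P$ be the Markov chain that draws $u\sim P(v,\cdot)$, moves to $u$ if the edge is flat, and stays at $v$ otherwise. Define $g=\sum_{i\ge0}\big(\frac\ell{\ell+1}\big)^{i+1}\bar P^ia$, so that
\begin{equation}\label{eq:g}
g/\ell=a+\bar Pg-g .
\end{equation}
\item Compute by sampling an estimate $\hat g$ with $g-1/8\le\hat g\le g$, as explained below.
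\item Let $\phi_j$ be $d+\nabla\hat g$ on flat edges and $d$ on steep edges. Set
\[
h_j=h_{j-1}+\hat g,\qquad z_j=z_{j-1}+(\phi_j-z_{j-1})/j .
\]
\end{enumerate}
Each $\phi_j$ is an edge field, and $z_j$ is the average of $\phi_1,\dots,\phi_j$. The procedure uses the field $z_J$.

We have $\sigma(v)=\theta_v^{-1}\sum_uP(v,u)\ln\frac{c(v,u)}{P(v,u)}$. The entropy of $P(v,\cdot)$ lies in $[0,\ln D]$, and $\ln c$ lies in $[-\ln(4D),0]$. Thus $|\sigma|\le M$, and also $|d|\le3\ell M$ and $|a|\le4\ell M$.

For step 4, note that $g(v)/\ell$ is the expected value of $a$ at the end of a $\bar P$-walk from $v$ that stops before each step with probability $1/(\ell+1)$. We run $O(\ell^4M^2\log n)$ such walks, each cut off after $O(\ell\log n)$ steps, and let $\hat g(v)$ be $\ell$ times the sample mean, minus $1/16$. Each pair $(j,v)$ has its own independent coins. By Hoeffding's inequality, the bounds of step 4 fail for a given pair with probability at most $n^{-5}$. In all cases $|\nabla\hat g|\le8\ell^2M$, so
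\[
\|\phi_j\|_\infty,\ \|z_j\|_\infty\ \le\ U:=11\ell^2M .
\]
Let $J$ be the least positive integer with $H/(\ell J)\le1/5$ and $2U^2(1+\ln J)/J\le1/5$. Since $M=O(\log\log n)$, we have $J=O(\log^{4/5}n\,(\log\log n)^3)$. With probability at least $1-n^{-3}$, step 4 succeeds for all pairs $(j,v)$. The next two lemmas assume this event.

\begin{lemma}\label{lem:height}
For every $j$, we have $h_j\le h^*$.
\end{lemma}

\begin{proof}
The claim holds for $j=0$. Suppose that $e:=h^*-h_{j-1}\ge0$. As $\hat g\le g$, it suffices to show $g\le e$. Let $v$ maximize $g-e$, so that $\nabla g(v,u)\le\nabla e(v,u)$ for all neighbors $u$. By \eqref{eq:g},
\[
g(v)/\ell=\sigma(v)+P_v[\phi],
\]
where $\phi$ is $d+\nabla g$ on flat edges and $d$ on steep edges. We compare $\phi(v,u)$ with $\nabla h^*(v,u)$.
\begin{itemize}
\item On a flat edge, $\phi\le\nabla h_{j-1}+\nabla e=\nabla h^*$.
\item On a steep edge to a lower neighbor, $\phi=-M\le\nabla h^*$.
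\item On a steep edge to a higher neighbor, $\phi=M\le\nabla h^*+2M$.
\end{itemize}
The left inequality in \eqref{eq:smooth} gives $\sigma(v)+P_v[\nabla h^*]\le f_v(\nabla h^*)\le0$. So if $v$ has no edge of the third kind, then $g(v)\le0\le e(v)$. If it has such an edge, to a neighbor $u$, then $g(v)\le2\ell M$, while
\[
e(v)\ \ge\ \big(h^*(u)-M\big)-\big(h_{j-1}(u)-(2\ell+1)M\big)\ =\ e(u)+2\ell M\ \ge\ 2\ell M .
\]
In both cases, the maximum of $g-e$ is at most $0$.
\end{proof}

\begin{lemma}\label{lem:average}
For every $v$, we have $f_v(z_J)\le\ln2$.
\end{lemma}

\begin{proof}
In stage $j$, equation \eqref{eq:g} and the accuracy of $\hat g$ give
\[
\sigma(v)+P_v[\phi_j]=(a+\bar P\hat g-\hat g)(v)\le\frac{g(v)}\ell+\frac18\le\frac{h_j(v)-h_{j-1}(v)}\ell+\frac14 .
\]
We now argue as in the analysis of the Frank--Wolfe method~\cite{FW56}. Apply the right inequality in \eqref{eq:smooth} to the increment $(\phi_j-z_{j-1})/j$, whose norm is at most $2U/j$, and multiply by $j$:
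\[
jf_v(z_j)\le(j-1)f_v(z_{j-1})+\sigma(v)+P_v[\phi_j]+2U^2/j .
\]
Summing over $j$ and using $h_J(v)\le h^*(v)\le H$, we obtain
\[
f_v(z_J)\le\frac H{\ell J}+\frac14+\frac{2U^2(1+\ln J)}J\le\frac15+\frac14+\frac15<\ln2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cert}]
It remains to bound the time. Let the \emph{stage-$j$ record} of $v$ consist of $z_j(v,\cdot)$ and the values of $h_j$ at $v$ and its neighbors. The stage-$J$ record of a vertex determines the corresponding row or column of both $R$ and $F$.

To compute the stage-$j$ record of $v$, we need its stage-$(j-1)$ record and at most $D+1$ values of $\hat g$. Each value takes $\polylog n$ walk steps, and each step needs only the stage-$(j-1)$ record of the current vertex. The recursion therefore has depth $J$ and branching $\polylog n$, and it costs $\exp(O(J\log\log n))=\Phi$. We draw the coins of $(j,v)$ at first use and store $\hat g(v)$, so all answers agree with a single global run.
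\end{proof}

\subsection{The Estimator}

Apply Lemma~\ref{lem:cert} to $C=B^m$ and $D=\Delta^m$. For a walk $W=(u_0,\dots,u_j)$ in the graph of $C$, write $C(W)=\prod_{i=1}^jC(u_i,u_{i-1})$, and define $R(W)$ and $F(W)$ in the same way. The case $j=0$ is allowed. By \eqref{eq:C},
\begin{equation}\label{eq:walks}
\langle r,x\rangle=\sum_W\operatorname{val}(W),\qquad\operatorname{val}(W):=s(u_0)\,C(W)\,r(u_j).
\end{equation}
Given $\tau>0$, we say that $W$ has \emph{forward type} if $C(W)\le\tau^{1-q}F(W)$, and \emph{backward type} otherwise.

\begin{lemma}\label{lem:split}
Every walk of backward type satisfies $C(W)\le\tau R(W)$.
\end{lemma}

\begin{proof}
Condition (i) gives $C(W)^q\le R(W)^{q-1}F(W)$. For $q=1$, this shows that all walks have forward type. For $q>1$, substituting $F(W)<\tau^{q-1}C(W)$ gives $C(W)^{q-1}<(\tau R(W))^{q-1}$.
\end{proof}

A \emph{forward sample} starts at a node obtained by a jump. From $u$ it moves to $v$ with probability $F(v,u)$, and it stops with the remaining probability. A \emph{backward sample} starts at a node drawn from $r/\|r\|_1$. From $v$ it moves to $u$ with probability $R(v,u)$, and it stops with the remaining probability. We read its trajectory in reverse. By (ii), the two samplers produce $W$ with probabilities
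\begin{equation}\label{eq:probs}
\Pr\nolimits_{\mathrm f}(W)\ge\frac{F(W)}{2n},\qquad\Pr\nolimits_{\mathrm b}(W)\ge\frac{r(u_j)R(W)}{2\|r\|_1},
\end{equation}
and the algorithm can compute the exact probability of a walk it has sampled. The \emph{score} of a sample is $\operatorname{val}(W)$ divided by this probability if the type of $W$ matches the sampler, and $0$ otherwise. If $r=0$, all scores are $0$.

\paragraph{Algorithm \alg.}
Let $\Lambda=\lceil140\ln n\rceil$. For $T=1,2,4,\dots$, run the following round.
\begin{enumerate}
\item For each threshold $2^{-i}$ with $0\le i\le\lceil4\log_2n\rceil$, run the \push{} process, abandoning it if it exceeds $T$ pushes. Let $\rmax$ be the smallest threshold for which it finishes, and let $p$ and $r$ be the result. Threshold $1$ always finishes.
\item Set $\tau=(n/T)^{1/q}$ and $\xi=4KL\Delta\,\rmax\tau$.
\item Draw $\Lambda T$ forward samples and $\Lambda T$ backward samples. Set $\hat x=p+(\text{sum of all scores})/(\Lambda T)$.
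\item If $\xi\le\eps^2\hat x$, return $\hat x$.
\end{enumerate}
If a sample meets a row or column that violates (ii), the algorithm halts with an arbitrary output.

\begin{lemma}\label{lem:round}
If $(R,F)$ is a certificate, then in each round, with probability at least $1-2n^{-4}$,
\begin{equation}\label{eq:err}
|\hat x-x(t)|\le\tfrac14\Big(\sqrt{\xi\,x(t)}+\xi\Big).
\end{equation}
\end{lemma}

\begin{proof}
Each walk has exactly one type, so Lemma~\ref{lem:push} and \eqref{eq:walks} give $\E\hat x=x(t)$. By \eqref{eq:probs}, Lemma~\ref{lem:push}, and $n\tau^{-q}=T$, a forward score is at most
\[
K\cdot L\rmax\cdot2n\tau^{1-q}=2KL\rmax\tau T\le\xi T .
\]
By Lemma~\ref{lem:split}, a backward score is at most $2K\tau\|r\|_1\le4K\Delta\rmax\tau T\le\xi T$. Hence $\hat x-p$ is a sum of independent variables in $[0,\xi/\Lambda]$ with mean at most $x(t)$. Let $\eta$ be the right side of \eqref{eq:err}. Then $\xi x(t)\le16\eta^2$ and $\xi\le4\eta$, so \eqref{eq:bern} bounds the failure probability by $2e^{-\Lambda/35}$.
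\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:final}]
A sample has expected length at most $1$, so round $T$ takes expected time $T\Phi$. Once $T\ge Ln$, every threshold finishes. Then $\rmax\le n^{-4}$, $\tau\le1$, and $\hat x\ge p\ge1$, so the algorithm returns. Thus there are always $O(\log n)$ rounds. With probability $1-O(n^{-3})$, the pair $(R,F)$ is a certificate and \eqref{eq:err} holds in all rounds. The complementary event adds $O(1)$ to the expected time, so assume the good event.

\emph{Correctness.} Suppose that the algorithm returns $\hat x$, so that $\xi\le\eps^2\hat x\le\hat x/4$. By \eqref{eq:err} and $\sqrt{\xi x(t)}\le(\xi+x(t))/2$, we have $\hat x\le\frac98x(t)+\frac3{32}\hat x$, and hence $\hat x\le2x(t)$. Therefore $\xi\le2\eps^2x(t)$, and the error is at most $\frac14(\sqrt2\,\eps+2\eps^2)x(t)\le\eps x(t)$.

\emph{Running time.} Let $k=T_\eps$ and $\rho=\eps^2x(t)(k/n)^{1/q}$. Then $\rho\ge y_k$ and $\rho\ge n^{-3}$. If $\rho\le1$, one of the thresholds lies in $[\rho,2\rho]$. Fewer than $k$ contributions exceed it, so it needs at most $Lk$ pushes. If $\rho>1$, every threshold is below $2\rho$. In both cases, $\rmax\le2\rho$ whenever $T\ge Lk$. For $T\ge(16KL\Delta)^qk$, this gives
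\[
\xi\le8KL\Delta\,\eps^2x(t)\,(k/T)^{1/q}\le\eps^2x(t)/2 .
\]
Then \eqref{eq:err} implies $\hat x\ge x(t)/2$, so the test in step 4 succeeds. The algorithm therefore returns in a round with $T\le T_\eps\polylog n$.
\end{proof}

\subsection{Katz Centrality}

The matrix $B=\beta A$ is symmetric, so $\|G\|_2\le1/\alpha$. Theorem~\ref{thm:final} with $q=2$ gives the upper bound in Theorem~\ref{thm:katz}(a). The other two upper bounds use the following lemmas, which are proved in the appendix.

\begin{lemma}\label{lem:interp}
Let an undirected graph have degrees at most $\Delta$ and $\lambda_1\le\lambda<\Delta$, and let $\omega=\arccosh(\Delta/\lambda)$. For $q\ge2$, put $\lambda^{(q)}=\lambda\cosh((1-2/q)\omega)$. If $\beta\lambda^{(q)}<1$, then $\|(I-\beta A)^{-1}\|_q\le1/(1-\beta\lambda^{(q)})$.
\end{lemma}

In the notation of Theorem~\ref{thm:katz}(b), the condition $\beta\lambda^{(q)}<1$ holds for $2\le q<q^*:=2\omega/(\omega-\psi)$, and $1/(q^*+1)=\nu$. Taking $q$ close to $q^*$ in Theorem~\ref{thm:final} proves the upper bound in (b).

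\begin{lemma}\label{lem:anydegree}
On every undirected graph with $\beta\lambda_1\le1-\alpha$, a $(1\pm\eps)$-approximation of $x(t)$ can be computed with probability at least $9/10$ in time $O(\eps^{-2}\sqrt n\log^2(n/\eps))$.
\end{lemma}

This is the upper bound in (c).

\section{Lower Bounds}\label{sec:lower}

In this section, an algorithm is \emph{correct} on a class if it succeeds with probability at least $2/3$ on each instance of the class. Most of the proofs use the following standard argument.

\begin{lemma}\label{lem:couple}
Let $\mathcal I$ be an instance, and let $\mathcal I'$ be a random instance on the same nodes whose acceptable outputs are always disjoint from those of $\mathcal I$. Suppose that each fixed degree or neighbor query has different answers in $\mathcal I$ and $\mathcal I'$ with probability at most $\delta$. Then an algorithm that is correct on all these instances makes at least $1/(3\delta)$ expected queries on $\mathcal I$.
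\end{lemma}

\begin{proof}
Run the algorithm on both instances with the same coins and the same jump answers. By correctness, the two runs differ with probability at least $1/3$. The run on $\mathcal I$ is independent of $\mathcal I'$. If it makes $Q$ queries in expectation, the runs differ with probability at most $Q\delta$.
\end{proof}

We first prove the formal version of Theorem~\ref{thm:lower}(a).

\begin{theorem}\label{thm:instance}
Let $b=\lceil\ln n\rceil$. Let $\mathcal A$ be a $(1\pm\frac12)$-approximation algorithm that is correct on $\cB_q(2\kappa,\Delta+b+2)$. For every $B\in\cB_q(\kappa,\Delta)$ and every $t$, $\mathcal A$ makes at least $\lfloor T^*/n^{O(1/\log\log n)}\rfloor$ expected queries on $(B,t)$. If $q\ge2$ and $B$ is symmetric, it suffices that $\mathcal A$ be correct on the symmetric members of the class.
\end{theorem}

\begin{proof}
We may assume $k:=T^*-1\ge1$. By \eqref{eq:T}, $y_k(n/k)^{1/q}>x(t)$. Put $w=1/(4\kappa(b+1)^{1/q'})$, so that $wb\ge b^{1/q}/(8\kappa)$. Let $h$ be the least integer with $w(wb)^h\ge4(n/k)^{1/q}$. Then $h=O(\log n/\log\log n)$ and $(wb)^h<4b(n/k)^{1/q}$. A complete $b$-ary tree of height $h$ therefore has at most
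\[
2b^h\le2\big((8\kappa)^h\cdot4b\big)^q\,\frac nk=:\eta\,\frac nk
\]
nodes, where $\eta=n^{O(1/\log\log n)}$. We show that $\mathcal A$ makes at least $\lfloor T^*/(12\eta)\rfloor$ expected queries. This is trivial if $k<\eta$, so assume that the tree has at most $n$ nodes.

Place the tree on a uniformly random set $Y$ of nodes, with its edges directed toward the root. Add an edge from the root to a node $v_*$ chosen uniformly among the $k$ largest contributors. Give all these edges weight $w$, and call the resulting matrix $X$. By \eqref{eq:RT}, $\|X\|_q\le w(b+1)^{1/q'}=1/(4\kappa)$. For $q\ge2$, the same bound holds for $X^\top$. Let $Z=X$, or $Z=X+X^\top$ in the symmetric case, and let $B'=B+Z$.

Each degree grows by at most $b+2$. Also $\sum_i(B')^i=\sum_j(GZ)^jG$ and $\|GZ\|_q\le1/2$, so $B'\in\cB_q(2\kappa,\Delta+b+2)$. The new centrality vector satisfies $x'=x+GZx'$ and $x'\ge X^h\one$. Hence
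\[
x'(t)\ \ge\ x(t)+y(v_*)\,w(wb)^h\ \ge\ 5x(t),
\]
and the acceptable outputs are disjoint. Only the adjacency lists of $Y\cup\{v_*\}$ change, and a fixed node lies in this set with probability at most $(1+\eta)/k$. Lemma~\ref{lem:couple} gives the bound $k/(3(1+\eta))\ge T^*/(12\eta)$.
\end{proof}

The next two proofs share a construction. The \emph{top tree} is a complete $b$-ary tree of height $h_1$, rooted at $t$, with $N=b^{h_1}$ leaves. For each leaf $i$ there is a separate \emph{bottom tree}, a complete $b$-ary tree of height $h_2$. Its root is joined to leaf $i$ by a \emph{bridge} exactly when a bit $X_i$ equals $1$. There are at most $4Nb^{h_2}$ nodes, and we add isolated nodes to reach $n$. The answer to each query depends on at most one bit.

\begin{theorem}\label{thm:worst}
Fix $c<1/2$, and let $n^{-c}\le\eps\le1/2$. Every $(1\pm\eps)$-approximation algorithm that is correct on $\cB_q(\kappa,\lceil\ln n\rceil)$ makes $(n/\eps^{2q})^{1/(q+1)}/n^{o(1)}$ expected queries on some instance.
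\end{theorem}

\begin{proof}
Let $b=\lceil\ln n\rceil$. Direct all edges upward, with weight $w=(1-1/\kappa)b^{-1/q'}$. By \eqref{eq:RT}, $\|B\|_q\le1-1/\kappa$, so $B$ is in the class. Put $g=wb=(1-1/\kappa)b^{1/q}\ge2$ and $S_h=\sum_{i\le h}g^i\in[g^h,2g^h]$. If $|X|$ denotes the number of bridges, then
\[
x(t)=S_{h_1}\Big(1+\frac{\sigma|X|}N\Big),\qquad\sigma:=\frac{wS_{h_2}g^{h_1}}{S_{h_1}}\in\Big[\tfrac12wg^{h_2},\,2wg^{h_2}\Big].
\]
Let $\sigma_0=(n\eps^2)^{1/(q+1)}=n^{\Omega(1)}$. Choose the largest $h_2$ with $b^{h_2+2}\le\sigma_0^q$. Then $h_2=O(\log n/\log\log n)$, so $g^{h_2}\le\sigma_0$ and $\sigma\ge\sigma_0/n^{o(1)}$. Let $N$ be the least power of $b$ that is at least $200wg^{h_2}/\eps^2$. Then $N\ge100\sigma/\eps^2$, and the number of nodes is at most $800\sigma_0^{q+1}/(b\eps^2)\le n$.

Draw the bits independently, either all with mean $1/\sigma$ or all with mean $(1+30\eps)/\sigma$. By Chebyshev's inequality, $|X|$ is within a factor $1\pm\eps$ of its mean with probability at least $0.99$. In that event, $x(t)/S_{h_1}$ is at most $2+\eps$ in the first case and at least $2+14\eps$ in the second. Since $(1+\eps)(2+\eps)<(1-\eps)(2+14\eps)$, a good estimate identifies the case.

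Suppose that the algorithm makes at most $Q$ expected queries on every instance. Stopped after $100Q$ queries, it still identifies each case with probability at least $2/3-0.02$. The Kullback--Leibler divergence between the two distributions of one bit is $O(\eps^2/\sigma)$. By the chain rule and Pinsker's inequality, $Q=\Omega(\sigma/\eps^2)$, which is the claimed bound.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:katz}(a) and (b)]
Use the construction with undirected edges, and let $\Delta=b+1$ and $\lambda=2\sqrt b$. A rooted forest in which each node has at most $b$ children satisfies $\lambda_1\le\lambda$. To see this, split $A$ into its upward and downward parts and apply \eqref{eq:RT} to each. For (b), the values $b$ and $\beta$ are constants. For (a), take $b=\lceil\ln n\rceil$ and $\beta=(1-\alpha)/\lambda$.

In both cases $e^\omega=\sqrt b$, and the equation $\beta z^2-z+\beta b=0$ has the roots $z=e^{\omega-\psi}>1$ and $z_+=e^{\omega+\psi}$. Moreover $b=z^{q^*}$, where $q^*=2\omega/(\omega-\psi)$. The numbers $\gamma_1=1-z/z_+$ and $\gamma_2=1-1/z$ are bounded below by positive constants.

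Consider one complete tree of height $h$ with root $o$. Let $S_i$ be the sum of $G(o,v)$ over the nodes $v$ at depth $i$. Then $S_i=\beta bS_{i-1}+\beta S_{i+1}$ for $1\le i\le h$, with $S_{h+1}=0$. Therefore
\[
S_i=c_0\,z^i\big(1-(z/z_+)^{h+1-i}\big),\qquad c_0\ge S_0\ge1 .
\]
Since $x(o)=\sum_iS_i$, it follows that
\[
x(o)\ge S_h\ge\gamma_1z^h\qquad\text{and}\qquad x(o)\le c_0z^h/\gamma_2=S_h/(\gamma_1\gamma_2).
\]
So, when there are no bridges, each leaf of the top tree contributes at least $\gamma_1\gamma_2x(t)/N$ to $t$, and each bottom root has centrality at least $\gamma_1z^{h_2}$. Adding one bridge increases $x(t)$ by at least $\beta$ times the product of these two quantities.

Choose the least $h_2$ with $\beta\gamma_1^2\gamma_2z^{h_2}\ge4N$. Then one bridge multiplies $x(t)$ by at least $5$. Lemma~\ref{lem:couple}, applied to the forest with no bridges and the forest with one uniformly random bridge, gives the bound $N/3$. The construction has at most $4Nb^{h_2}=N^{q^*+1}b^{O(1)}$ nodes, so we can take $N=n^{1/(q^*+1)}/b^{O(1)}$. This is $\Omega(n^\nu)$ in case (b). In case (a), $q^*=2+o(1)$ and $N=n^{1/3-o(1)}$.
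\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:katz}(c)]
Let $D=\lfloor n/2\rfloor$, $d=\lfloor\sqrt D\rfloor$, and $\beta=(1-\alpha)/(\sqrt D+1)$. The first graph consists of a star with center $t$ and $d$ leaves, a star with center $u$ and $D$ leaves, and isolated nodes. In it,
\[
x(t)=\frac{1+\beta d}{1-\beta^2d}=2-\alpha+o(1).
\]
For the second graph, pick uniformly random leaves $a$ of $t$ and $a'$ of $u$. Replace the edges $ta$ and $ua'$ by $tu$ and $aa'$, in the same positions of the adjacency lists. Each graph is a union of disjoint stars and a matching, so $\lambda_1\le\sqrt D+1$. In the second graph,
\[
x(t)\ge1+\beta d+\beta^2(D-1)=2-\alpha+(1-\alpha)^2-o(1).
\]
For $\eps\le(1-\alpha)^2/8$, the acceptable outputs are disjoint. All degrees agree, and a fixed neighbor query changes its answer with probability at most $1/d$. Lemma~\ref{lem:couple} gives $\Omega(\sqrt n)$.
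\end{proof}

\appendix
\section{Appendix}
\subsection{Deferred Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
We use an edgewise inequality in the style of Stroock and Varopoulos~\cite{Var85}. Let $\vartheta=1-2/q\in[0,1)$. For $a\ge0$, the quantity $\cosh(\vartheta a)$ is a concave function of $\cosh a$, because the derivative $\vartheta\sinh(\vartheta a)/\sinh a$ is nonincreasing. The tangent at $a=\omega$ gives
\[
\cosh(\vartheta a)\le c_0+c_1\cosh a,\qquad c_1=\frac{\vartheta\sinh(\vartheta\omega)}{\sinh\omega},\quad c_0=\cosh(\vartheta\omega)-c_1\cosh\omega .
\]
Here $c_1\ge0$, and $c_0\ge0$ because $\vartheta\tanh(\vartheta\omega)\le\tanh\omega$.

Let $f$ be a positive vector and $uv$ an edge. Take $a=\frac q2|\ln(f(u)/f(v))|$ and multiply by $2(f(u)f(v))^{q/2}$:
\[
f(u)^{q-1}f(v)+f(v)^{q-1}f(u)\le2c_0\big(f(u)f(v)\big)^{q/2}+c_1\big(f(u)^q+f(v)^q\big).
\]
Summing over the edges gives $\langle f^{q-1},Af\rangle\le(c_0\lambda+c_1\Delta)\|f\|_q^q=\lambda^{(q)}\|f\|_q^q$.

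Since $\beta\lambda_1\le\beta\lambda^{(q)}<1$, the series $G$ converges. For a positive vector $w$, apply the last inequality to $f=Gw=w+\beta Af$. With H\"older's inequality, we get
\[
\|f\|_q^q\le\|f\|_q^{q-1}\|w\|_q+\beta\lambda^{(q)}\|f\|_q^q .
\]
As $G\ge0$, positive vectors suffice to bound its norm.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:anydegree}]
We use a particle population of fixed size, in the manner of~\cite{AV94}. Note that $\|x\|_\infty\le\|x\|_2\le\sqrt n/\alpha$. Choose $I=O(\log(n/\eps))$ with $(1-\alpha)^I\sqrt n/\alpha\le\eps/100$, and let $N=\lceil200I\sqrt n/(\alpha\eps^2)\rceil$.

Let $\mu_0$ be the indicator vector of $t$. Given $\mu_i$, put $w_i=\beta\sum_v\mu_i(v)\deg(v)$. Repeat the following $N$ times independently: choose $v$ with probability proportional to $\mu_i(v)\deg(v)$, choose a uniformly random neighbor $u$ of $v$, and add $w_i/N$ to $\mu_{i+1}(u)$. If $w_i=0$, set $\mu_{i+1}=0$. The output is $\sum_{i<I}\|\mu_i\|_1$. With alias tables, the time is $O(NI)$.

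We have $\E[\mu_{i+1}\mid\mu_i]=B\mu_i$ and $w_i=\langle B\mu_i,\one\rangle$. Since $x=\one+Bx$ and $B$ is symmetric,
\[
Z_i=\sum_{j<i}\|\mu_j\|_1+\langle\mu_i,x\rangle
\]
is a martingale with $Z_0=x(t)$. Moreover $w_i\le\langle B\mu_i,x\rangle\le Z_i$. The conditional variance of $Z_{i+1}$ is thus at most
\[
\frac{w_i}N\langle B\mu_i,x^2\rangle\le\frac{\|x\|_\infty}NZ_i^2\le\frac{\eps^2}{200I}Z_i^2 .
\]
Hence $\E Z_I^2\le(1+\eps^2/100)x(t)^2$. By Chebyshev's inequality, $|Z_I-x(t)|\le\eps x(t)/2$ with probability at least $24/25$.

The output equals $Z_I-\langle\mu_I,x\rangle$, and $\E\langle\mu_I,x\rangle=(B^Ix)(t)\le\eps/100$. By Markov's inequality, this last term exceeds $\eps/2\le\eps x(t)/2$ with probability at most $1/50$. A union bound finishes the proof.
\end{proof}

\end{document}
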